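# The Capacity Region of the State-Dependent Gaussian Multiple Access Channel with a Helper above a Fixed SNR

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-user Gaussian multiple access channel (MAC) whose additive Gaussian state is known noncausally only to a helper. For intermediate helper powers, the capacity was unknown even with one transmitter. We determine the entire capacity region for every helper power and every state power, provided that each active transmitter has signal-to-noise ratio (SNR) at least 7, or about 8.5 dB. The helper may also send its own message. The converse rests on a new inequality that bounds the capacity of an arbitrary additive noise channel by the Fisher information of its noise.

We then show that an SNR hypothesis is necessary: at low SNR the same scheme is strictly suboptimal, even with time sharing. The capacity there remains open. Finally, the new inequality gives the capacity region of the weak Gaussian Z-interference channel (Z-IC) without state, when the interfered link is sufficiently strong.

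## 1 Introduction

### 1.1 Motivation

A node that knows an interfering signal can help a receiver even if it knows none of the messages. It can subtract part of the interference, and it can move the rest towards a codebook that the receiver is able to decode. The question is whether anything better is possible.

Sun [1, Theorems 1 and 2] proved that a combination of these two methods attains certain segments of the capacity boundary of the MAC with a helper. A segment is found when the helper is weak enough, or when it is strong enough to remove the effect of the state. The remaining parameter sets, called $\mathcal B_1,\mathcal B_2,\mathcal B_3$ there, are left open. The full region is obtained only when the state can be canceled completely.

### 1.2 Related Work

Coding with noncausal state information goes back to Gel'fand and Pinsker [2] and Costa [3]. The single-user channel with a helper was introduced in [4] and studied further in [5], [6]. For infinite state power, Philosof et al. [5] found its capacity when the helper and transmitter powers differ by at least the noise power, and gave bounds otherwise. When the helper also has a message, the model is the *dirty MAC*, for which Kotagiri and Laneman [7] gave an inner bound.

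The strongest earlier converses known to us are those of Yang, Liang, Shamai and Poor [8]. They found the sum capacity and corner points of the dirty MAC. They also showed that the known condition for complete cancellation is necessary, and improved the upper bound for the helper channel. That bound does not meet the inner bound in the intermediate regime.

A similar difficulty arises in the weak Gaussian Z-IC. Its two corner points are known [9], [10], and an outer bound is given in [11]. Liu [12] lists both the region and its slope at Costa's corner point as open. He isolates a limiting problem involving Fisher information, and studies the local optimality of Gaussians. Proposition 1 below is a global result for that problem. For a Gaussian input, it follows from Costa's concavity of entropy power [13]. Cioffi [14] describes Gaussian multiuser regions in a model that specifies independent-use inputs, whereas our converses apply to arbitrary codes.

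### 1.3 Contributions and Organization

Section 2 describes the model and Section 3 gives the bounds. Section 4 shows that they coincide above SNR 7, and that the inner bound is not tight at low SNR. Section 5 treats the Z-IC. The longer proofs are in Section 6.

## 2 Channel Model

The output for one channel use is
$$Y=X_0+X_1+X_2+S+N,$$
where $S\sim\mathcal N(0,Q)$ with $Q>0$ and $N\sim\mathcal N(0,1)$ are independent and i.i.d. over time. The messages $M_0,M_1,M_2$ are independent and uniform, with rates $R_0,R_1,R_2$. Transmitter $k\in\{1,2\}$ sends a function of $M_k$, and the helper sends a function of $(M_0,S^n)$. The power constraints are $E|X_k^n|^2\le nP_k$.

The capacity region is the closure of the set of rate triples achievable with vanishing average error probability. Setting $R_0=0$ gives the model of [1], and setting $P_2=0$ gives the dirty MAC.

Logarithms are natural, and $C(z)=\frac12\log(1+z)$. For $\mathcal K\subseteq\{1,2\}$, we write $R_{\mathcal K}$, $P_{\mathcal K}$ and $X_{\mathcal K}$ for sums over $\mathcal K$. A random vector $W$ with density $\mu$ has Fisher information $J(W)=E|\nabla\log\mu(W)|^2$.

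## 3 Outer and Inner Bounds

Our main tool is the following inequality.

**Proposition 1.** *Let $X$ and $W$ be independent random vectors in $\mathbb R^n$ with finite second moments. Suppose that $E|X-EX|^2\le nP$ and $J(W)\le nJ$. If $PJ\ge6$, then*
$$I(X;X+W)\le nC(PJ).$$

*Proof.* See Section 6.1. ∎

Equality holds for white Gaussian vectors. The constant 6 cannot be lowered below $3.92$. To see this, confine $X$ to a fraction $\vartheta$ of the coordinates and give $W$ a huge variance on the others. This yields the rate $\vartheta C(PJ/\vartheta^2)$, which exceeds $C(PJ)$ for $\vartheta$ near 1 whenever $0<PJ<3.92$.

Let $\Theta$ be the set of triples $(x,y,\varphi)$ with
$$x,y\ge0,\qquad (x-\sqrt Q)^2+y^2\le P_0,\qquad 0\le\varphi<\pi/2 .$$
Put $\sigma=x\cos\varphi-y\sin\varphi$, and define
$$f(P)=\frac12\log\frac{(1+x^2+y^2+P)\cos^2\varphi}{1+\sigma^2},\qquad g(P)=C\Big(\frac{P}{1+\sigma^2}\Big).$$
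These are the functions $f$ and $g$ of [1, Proposition 3], under the substitution $x=(1+\beta)\sqrt Q$, $y^2=P_0'$ and $\tan\varphi=\alpha\sqrt Q/y$. Consider the constraints
$$R_0+R_{\mathcal K}\le f(P_{\mathcal K}),\tag{1}$$
$$R_{\mathcal K}\le g(P_{\mathcal K}).\tag{2}$$

**Proposition 2 (outer bound).** *For every achievable triple there is a point of $\Theta$ at which (1) holds for all $\mathcal K$, including the empty set, and (2) holds for all $\mathcal K$ with $P_{\mathcal K}\ge7$.*

*Proof.* See Section 6.2. ∎

The inner bound is that of [1] and [7], stated here for three messages.

**Proposition 3 (inner bound).** *A nonnegative triple is in the capacity region if, at some point of $\Theta$, it satisfies (1) and (2) for all $\mathcal K$.*

*Proof.* Use Gel'fand–Pinsker binning at the helper and joint decoding. The usual covering and packing conditions are
$$R_0+R_{\mathcal K}<I(U,X_{\mathcal K};Y|X_{\mathcal K^c})-I(U;S),\qquad R_{\mathcal K}<I(X_{\mathcal K};Y|U,X_{\mathcal K^c}).$$
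The second condition applies to nonempty $\mathcal K$. The first is needed for empty $\mathcal K$ only if $R_0>0$.

Take $X_k\sim\mathcal N(0,P_k)$ for $k=1,2$. Let $\tilde S=S/\sqrt Q$, let $G$ be an independent standard normal variable, and set
$$X_0=(x-\sqrt Q)\tilde S+yG,\qquad U=\tilde S\sin\varphi+G\cos\varphi .$$
Then $I(U;S)=-\log\cos\varphi$ and $\mathrm{Var}(X_0+S\,|\,U)=\sigma^2$, which gives (1) and (2). ∎

## 4 Capacity Characterization

**Theorem 1.** *Suppose that each of $P_1,P_2$ is either zero or at least 7. Then, for all $P_0\ge0$ and $Q>0$, the capacity region is the union over $\Theta$ of the nonnegative triples that satisfy (1) and (2) for all $\mathcal K\subseteq\{1,2\}$.*

*Proof.* Combine Propositions 2 and 3. If $P_{\mathcal K}=0$, then $R_{\mathcal K}=0$ and (2) is trivial. ∎

With $R_0=0$, the theorem gives the whole region of [1], including the sets $\mathcal B_1,\mathcal B_2,\mathcal B_3$. With $P_2=0$, it gives the capacity region of the dirty MAC for $P_1\ge7$. No time sharing is needed.

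For the sum rate, only the total power matters.

**Corollary 1.** *If $R_0=0$ and $P_1+P_2\ge7$, the sum capacity is the maximum of $\min\{f(P_1+P_2),g(P_1+P_2)\}$ over the points of $\Theta$ with $f(0)\ge0$.*

*Proof.* The converse is Proposition 2. If $f(0)\ge0$, the function $\min\{f,g\}$ is concave, nondecreasing and zero at the origin. It is therefore subadditive, so the region of Proposition 3 reaches the sum bound. ∎

Since $x\cos\varphi\le|\sigma|+y$, we have for $x>0$
$$\min\{f(P),g(P)\}\le C\Big(\frac{1+y^2+P}{x^2}\Big)+\frac12\log\frac{\min\{(|\sigma|+y)^2,\;1+\sigma^2+P\}}{1+\sigma^2}.\tag{3}$$
For bounded powers, the first term vanishes uniformly as $Q\to\infty$. This gives a closed form in the interval left open in [5].

**Corollary 2.** *Let $R_0=P_2=0$, $P_1\ge7$ and $|P_0-P_1|\le1$. As $Q\to\infty$, the capacity tends to*
$$C\Big(\frac{4P_0P_1}{4P_0+(1+P_1-P_0)^2}\Big).$$

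*Proof.* Replace $y$ by $\sqrt{P_0}$ in the second term of (3). The ratio $(|\sigma|+\sqrt{P_0})^2/(1+\sigma^2)$ increases for $|\sigma|\le1/\sqrt{P_0}$, while the other ratio decreases. They meet at
$$\sigma_0=\frac{1+P_1-P_0}{2\sqrt{P_0}}\le\frac1{\sqrt{P_0}},$$
which gives the upper bound. The choice $x=\sqrt Q$, $y=\sqrt{P_0}$, $x\cos\varphi=\sigma_0+y$ attains it in the limit. ∎

One might hope that Theorem 1 holds at all powers once time sharing is allowed. This is false. Let $r_Q(P_0,P_1)=\sup_\Theta\min\{f(P_1),g(P_1)\}$.

**Theorem 2.** *Let $R_0=P_2=0$ and $P_0=P_1=1/5$. For all sufficiently large $Q$, the capacity is strictly larger than the upper concave envelope of $r_Q$ at $(1/5,1/5)$.*

*Proof.* See Section 6.3. ∎

In the better scheme, the transmitter sends short bursts. The helper uses the silent periods to convey information about the state during the bursts. This parallels Costa's noiseberg scheme for the Z-IC [15].

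## 5 The Weak Z-Interference Channel

Without its states, the Z-IC of [1, Chapter 3] is
$$Y_1=X_1+aX_2+N_1,\qquad Y_2=X_2+N_2,$$
with unit noise variances and powers $P_1,P_2$. Let $0<a^2<1$. Let $\mathcal R$ be the set of nonnegative pairs such that, for some $b\in[0,P_2]$,
$$R_1\le C\Big(\frac{P_1}{1+a^2b}\Big),\qquad R_2\le C(b)+C\Big(\frac{a^2(P_2-b)}{1+P_1+a^2b}\Big).$$
This region is achieved by Han–Kobayashi superposition [16]. Transmitter 2 uses a private layer of power $b$, and both receivers first decode its other layer.

**Theorem 3.** *Every achievable pair with $R_1>\frac12\log7$ lies in $\mathcal R$. If $P_1\ge6(1+a^2P_2)$, then $\mathcal R$ is the capacity region.*

*Proof.* See Section 6.4. ∎

In particular, the boundary near Costa's corner point is determined whenever $P_1>6$.

## 6 Technical Proofs

### 6.1 Proof of Proposition 1

Let $\gamma_s$ be the density of $\mathcal N(0,sI_n)$. We reduce the proposition to a bound on the top eigenvalue of a Schrödinger operator. The eigenfunction may be spread over many distant bumps, so we localize it by an auxiliary entropy maximization. The optimality conditions for that maximization then supply the estimates we need.

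Three ingredients are borrowed:

- the optimality condition of rate-distortion theory [17];
- the link between entropy maximizers and strong data processing [18];
- the martingale representation of relative entropy, used for the logarithmic Sobolev inequality in [19].

We first fix the weights of the auxiliary problem.

**Lemma 1.** *There are numbers $0=t_0<t_1<\dots<t_k<1$ and positive numbers $c_1,\dots,c_k,\ell$ with the following property. Put*
$$q_j=\sum_{i\le j}c_it_i,\qquad \Gamma_j=\sum_{i>j}c_i,\qquad p=1-q_k .$$
*Then $p>1/2$, and for all $0\le j\le k$ and $0\le\varepsilon\le1/7$,*
$$\varepsilon+(1-\varepsilon)(q_j/p)^2-t_j\le\ell(\Gamma_j-1).\tag{4}$$

*Proof.* Let $\xi$ solve $\xi'=z+\xi^2$ with $\xi(0)=0$. The function $\eta(z)=17z^2/(34-4z^3)$ satisfies
$$\eta'-z-\eta^2=\frac{z^4(51-16z^3)}{(34-4z^3)^2}\ge0\qquad(0\le z\le1.4).$$
By comparison, $\xi$ exists on $[0,1.4]$ and satisfies $0\le\xi\le\eta(1.4)<1.448$. Set
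$$z_j=\frac{1.4j}{k},\qquad t_j=\frac{z_j+\xi(z_j)^2}{4}=\frac{\xi'(z_j)}4,\qquad c_j=\frac{1.21\cdot1.4}{k},\qquad \ell=\frac1{4.84}.$$
The $t_j$ increase, and $t_k<0.875$.

By Riemann sums, $q_j=0.3025\,\xi(z_j)+O(1/k)$ uniformly in $j$. Hence $p>0.561$ for large $k$. Since $\frac67(0.3025/0.561)^2<\frac14$, we obtain
$$\tfrac67(q_j/p)^2\le\xi(z_j)^2/4+O(1/k).$$
Also
$$\ell(\Gamma_j-1)=0.35-\frac1{4.84}-\frac{z_j}4>\frac17+0.0005-\frac{z_j}4 .$$
These two estimates prove (4) for $\varepsilon=1/7$ and large $k$. The left side of (4) increases with $\varepsilon$, because $q_j<p$. ∎

**Lemma 2.** *Let $V\ge7$ and $\kappa=\frac12(1-1/V)$. Let $\nu$ be smooth and positive on $\mathbb R^n$, with $\nu*\gamma_V\le1$ everywhere. Every smooth, compactly supported $\chi$ with $\int\chi^2=1$ satisfies*
$$\int\chi^2\log\nu-4\kappa\int|\nabla\chi|^2\le\frac n2\log V-2\kappa n .\tag{5}$$

*Proof.* Take an open ball $B$ containing the support of $\chi$. Let $\lambda$ be the top Dirichlet eigenvalue of $4\kappa\Delta+\log\nu$ on $B$. By the Rayleigh principle, it suffices to bound $\lambda$.

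The corresponding eigenfunction $\psi$ is smooth on $\bar B$ and positive in $B$. By Hopf's lemma, it is comparable to the distance to $\partial B$ (see [20, Chapter 6]). With $v=-2\nabla\log\psi$, the eigenvalue equation reads
$$\lambda=\log\nu+\kappa\big(|v|^2-2\operatorname{div}v\big)\quad\text{in }B.\tag{6}$$

*Step 1: localization.* Take the weights of Lemma 1, and put $s_i=1/t_i-1>0$. Over probability measures $\rho$ on $\bar B$, maximize
$$F(\rho)=-D(\rho\,\|\,\psi^{2p}dw)-\sum_{i=1}^kc_i\,h(\rho*\gamma_{s_i}).$$
The first term is weakly upper semicontinuous. The other terms are weakly continuous by dominated convergence. Hence a maximizer $\rho$ exists.

Let $\Phi=\sum_ic_i\,\gamma_{s_i}*\log(\rho*\gamma_{s_i})$, which is smooth on $\mathbb R^n$. Let $\rho_*=\psi^{2p}e^{\Phi}/L$ be the normalized density on $B$. For every $\rho'$,
$$F(\rho')=\log L-D(\rho'\|\rho_*)+\sum_ic_iD(\rho'*\gamma_{s_i}\|\rho*\gamma_{s_i}).$$
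Thus $F(\rho)=\log L-D(\rho\|\rho_*)$, whereas $F(\rho_*)\ge\log L$. Maximality forces $\rho=\rho_*$, and it follows that
$$\sum_ic_iD(\rho'*\gamma_{s_i}\|\rho*\gamma_{s_i})\le D(\rho'\|\rho)\quad\text{for all }\rho'.\tag{7}$$

Let $T\sim\rho$, and translate coordinates so that $ET=0$. Let $T_s=T+B_s$, where $(B_s)$ is an independent Brownian motion. In (7), take $\rho'=(1+\delta\phi)\rho$ with $\phi$ bounded and centered, and let $\delta\to0$. This gives
$$\sum_ic_iE\big(E[\phi(T)|T_{s_i}]\big)^2\le E\phi(T)^2.\tag{8}$$
By density, (8) holds for all centered $\phi\in L^2(\rho)$.

*Step 2: the eigenvalue.* Since $2p>1$, the density $\rho$, extended by zero, is $C^1$ on $\mathbb R^n$. For the same reason, $v$ and $u=-\nabla\log\rho$ belong to $L^2(\rho)$, the function $\rho\operatorname{div}v$ is integrable, and $\rho v$ vanishes on $\partial B$. Write $u,v$ also for $u(T),v(T)$. Integrating (6) against $\rho$ by parts yields
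$$\lambda=E\log\nu(T)-\kappa E|u|^2+\kappa E|v-u|^2 .$$
The Gibbs variational inequality and $\int\nu\gamma_V\le1$ give
$$E\log\nu(T)\le D(\rho\|\gamma_V)=D(\rho\|\gamma_1)+\frac n2\log V-\kappa E|T|^2 .$$
Put $e=u-T$. Then $Ee=0$ and $E|e|^2=E|u|^2+E|T|^2-2n$. Therefore
$$\lambda\le\frac n2\log V-2\kappa n+\Big[D(\rho\|\gamma_1)-\kappa E|e|^2+\kappa E|v-u|^2\Big].\tag{9}$$
It remains to show that the bracket is nonpositive.

*Step 3: a martingale.* For $0<t<1$ and $s=1/t-1$, put $e_t=E[e|T_s]$. Set $e_0=0$ and $e_1=e$. By the Markov property, $(e_t)$ is a martingale. With $t_{k+1}=1$, define
$$\Delta_j=E|e_{t_{j+1}}-e_{t_j}|^2,\qquad 0\le j\le k.$$
Then $E|e|^2=\sum_j\Delta_j$. Applying (8) to the coordinates of $e$ gives
$$\sum_j\Gamma_j\Delta_j\le\sum_j\Delta_j.\tag{10}$$

Let $u_s=-\nabla\log(\rho*\gamma_s)(T_s)$. The standard score identities $u_s=E[u|T_s]=E[B_s|T_s]/s$ imply
$$u_s=t(e_t+T_s).\tag{11}$$
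By de Bruijn's identity and the monotonicity of $E|e_t|^2$,
$$2D(\rho\|\gamma_1)=\int_0^\infty E\Big|u_s-\frac{T_s}{1+s}\Big|^2ds=\int_0^1E|e_t|^2dt\le\sum_j(1-t_j)\Delta_j.\tag{12}$$

Differentiating $\log\rho=2p\log\psi+\Phi-\log L$ gives
$$u=pv+\sum_ic_iE[u_{s_i}|T].$$
Substitute (11), and use $E[T_s|T]=T=u-e$ and $\sum_ic_it_i=1-p$. The result is
$$p(v-u)=E\Big[\sum_ic_it_i(e-e_{t_i})\,\Big|\,T\Big]=E\Big[\sum_jq_j(e_{t_{j+1}}-e_{t_j})\,\Big|\,T\Big].$$
Jensen's inequality and the orthogonality of the increments now give
$$E|v-u|^2\le\sum_j(q_j/p)^2\Delta_j.\tag{13}$$

Put $\varepsilon=1/V$, so that $2\kappa=1-\varepsilon$. By (12) and (13), twice the bracket in (9) is at most
$$\sum_j\big[\varepsilon+(1-\varepsilon)(q_j/p)^2-t_j\big]\Delta_j\le\ell\sum_j(\Gamma_j-1)\Delta_j\le0 .$$
The last two inequalities are (4) and (10). ∎

*Proof of Proposition 1.* Adding a small independent Gaussian to $W$ does not increase $J(W)$, and mutual information is lower semicontinuous. We may therefore assume that $W$ has a smooth positive density $\mu$ and finite entropy. After scaling and centering, we may also assume that $J=1$ and $EX=0$. Set $V=1+P\ge7$, so that $\kappa=P/(2V)$.

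Minimize $E[-\log(r*\gamma_V)(W)]$ over measures $r\ge0$ of total mass at most one. The value at $r=\delta_0$ is finite, and the integrand is uniformly bounded below. A minimizer thus exists by vague compactness and Fatou's lemma. Let $q=r*\gamma_V$, which is smooth and positive.

Compare $r$ with $(1-\alpha)r+\alpha\delta_z$, and let $\alpha\downarrow0$. Monotone convergence of the difference quotients gives
$$E\big[\gamma_V(W-z)/q(W)\big]\le1\quad\text{for all }z.$$
Hence $\nu=\mu/q$ satisfies $\nu*\gamma_V\le1$. Moreover, $\log\nu\in L^1(\mu)$.

The function $\log q(w)+|w|^2/(2V)$ is convex and $X$ is centered. So for each $w$,
$$E[-\log q(w+X)]\le-\log q(w)+\frac{nP}{2V}.$$
Since $\int q\le1$, it follows that
$$I(X;X+W)\le E[-\log q(X+W)]-h(W)\le E\log\nu(W)+\kappa n.$$
Finally, apply (5) to normalized smooth cutoffs of $\sqrt\mu$ and pass to the limit. This gives
$$E\log\nu(W)\le\kappa J(W)+\frac n2\log V-2\kappa n\le\frac n2\log V-\kappa n.$$
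The last two displays give $I(X;X+W)\le\frac n2\log V$. ∎

### 6.2 Proof of Proposition 2

Fix a code of length $n$, and omit the superscripts $n$. For random vectors, write $\langle A,A'\rangle=\frac1nE[A\cdot A']$, with norm $\|\cdot\|$.

Let $Z=X_0+S$ and $W=Z+N$. Choose the sign of $\tilde S=\pm S/\sqrt Q$ so that $x=\langle Z,\tilde S\rangle\ge0$, and put $y=\|Z-x\tilde S\|$. The helper's power constraint implies $(x-\sqrt Q)^2+y^2\le P_0$.

The negative score of $W$ is $v=E[N|W]$. Thus $J:=J(W)/n$ satisfies
$$J=\|v\|^2=\langle v,N\rangle\le1.$$

For an angle $\varphi$, put $\sigma=x\cos\varphi-y\sin\varphi$ as before, and $\tau=x\sin\varphi+y\cos\varphi$. Then $\sigma^2+\tau^2=x^2+y^2$ and $\tau\cos\varphi-\sigma\sin\varphi=y$. Consequently,
$$(1+\sigma^2)\sin\varphi-\sigma\tau\cos\varphi=\big((1+y^2)\tan\varphi-xy\big)\cos\varphi.\tag{14}$$

**Lemma 3.** *There is $\varphi\in[0,\pi/2)$ such that $\sigma\ge0$, the quantity (14) is nonnegative, and*
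$$J\le\frac1{1+\sigma^2},\qquad h(\tilde S|W)\le\frac n2\log\frac{2\pi e\cos^2\varphi}{1+\sigma^2}.$$

*Proof.* It suffices to estimate $\tilde S$ from $W$ with squared error at most $\cos^2\varphi/(1+\sigma^2)$. Let $\tan\varphi_*=xy/(1+y^2)$, and let $\sigma_*\ge0$ be the corresponding value of $\sigma$.

If $J\le1/(1+\sigma_*^2)$, take $\varphi=\varphi_*$. The best linear estimator has error
$$\frac{1+y^2}{1+x^2+y^2}=\frac{\cos^2\varphi_*}{1+\sigma_*^2}.$$
This case includes $x=0$, where $\sigma_*=0$. It also includes $y=0$, where $W$ is white Gaussian with variance $1+x^2$.

Otherwise $x,y>0$. As $\varphi$ increases from $\varphi_*$ to $\arctan(x/y)$, the value of $\sigma$ falls to zero and (14) stays nonnegative. Choose $\varphi$ in this range with $J=1/(1+\sigma^2)$. Define
$$G=\frac{Z-x\tilde S}{y},\qquad U=\tilde S\sin\varphi+G\cos\varphi,\qquad U'=\tilde S\cos\varphi-G\sin\varphi.$$
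The vectors $U,U',N$ are orthonormal, and $W=\tau U+\sigma U'+N$.

Write $v=J(\sigma U'+N)+d$, and put $\omega=-\langle d,U'\rangle$. The relations $\langle v,N\rangle=J$ and $\|v\|^2=J$ become
$$\langle d,N\rangle=0,\qquad\|d\|^2=2J\sigma\omega.$$
Thus $\omega\ge0$. (If $\sigma=0$, then $d=0$.) Let
$$\theta=\frac{(1+\sigma^2)\sin\varphi}{\tau}-\sigma\cos\varphi.$$
By (14), $\theta\ge0$. Also $\cos\varphi-\theta\sigma=(1+\sigma^2)y/\tau\ge0$. Direct substitution gives
$$\tilde S-\Big(\frac{\sin\varphi}{\tau}W-\theta v\Big)=J\cos\varphi\,(U'-\sigma N)+\theta d.$$
The squared norm of the right side is
$$J\cos^2\varphi-2\theta J\omega(\cos\varphi-\theta\sigma)\le J\cos^2\varphi.$$
Since $v$ is a function of $W$, this is the required estimator. ∎

Take $\varphi$ from Lemma 3. Then
$$h(W|M_0)\ge h(\tilde S)+h(N)-h(\tilde S|W)\ge\frac n2\log\frac{2\pi e(1+\sigma^2)}{\cos^2\varphi}.$$
Reveal to the receiver the transmitters' messages outside $\mathcal K$. Fano's inequality and the Gaussian maximum entropy bound give
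$$n(R_0+R_{\mathcal K})\le h(X_{\mathcal K}+W)-h(W|M_0)+o(n)\le nf(P_{\mathcal K})+o(n),\tag{15}$$
$$nR_{\mathcal K}\le I(X_{\mathcal K};X_{\mathcal K}+W)+o(n).\tag{16}$$

Now let $P=P_{\mathcal K}\ge7$. There are two cases.

*Case 1: $\sigma^2<1/(P-1)$.* Then $P/(1+\sigma^2)>P-1\ge6$. Proposition 1 and (16) give $R_{\mathcal K}\le g(P)+o(1)$.

*Case 2: $\sigma^2\ge1/(P-1)$.* Since (14) is nonnegative,
$$\tau^2\cos^2\varphi\le\frac{(1+\sigma^2)^2}{\sigma^2}\sin^2\varphi\le(1+\sigma^2+P)\sin^2\varphi.$$
The inequality between the outer terms is equivalent to $f(P)\le g(P)$. So (15) again gives $R_{\mathcal K}\le g(P)+o(1)$.

The parameters $x,y$ are bounded, and (15) with $\mathcal K=\emptyset$ keeps $\cos\varphi$ away from zero. Along a subsequence of codes, $(x,y,\varphi)$ therefore converges in $\Theta$. The proposition follows by continuity. ∎

### 6.3 Proof of Theorem 2

*The envelope.* We claim that, uniformly in the powers,
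$$r_Q(P_0,P_1)\le0.15(P_0+P_1)+o(1)\qquad(Q\to\infty).\tag{17}$$
If $P_0+P_1\ge7$, this follows from $r_Q\le C(P_1)$ and $C(7)<1.05$.

Otherwise, use (3) and write its second term as $C(z)$. We may assume $z>0$. Put $|\sigma|=\sinh\zeta$. Then
$$P_1\ge z\cosh^2\zeta,\qquad \sqrt{P_0}\ge\sqrt{1+z}\cosh\zeta-\sinh\zeta\ge0.$$
Therefore
$$P_0+P_1\ge z+(1+z)\cosh2\zeta-\sqrt{1+z}\,\sinh2\zeta\ge z+\sqrt{z^2+z}=:2m.$$
Here $1+z=(1+2m)^2/(1+4m)$. The cubic Taylor bound for the exponential gives
$$(1+4m)e^{0.6m}-(1+2m)^2\ge m\,(0.6-1.42m+0.756m^2+0.144m^3).$$
Since $m^3\ge\frac{27}{16}m-\frac{27}{32}$, the last factor is at least $0.4785-1.177m+0.756m^2$. This quadratic has negative discriminant, so it is positive. Hence $C(z)\le0.3m\le0.15(P_0+P_1)$, which proves (17).

The concave envelope at $(1/5,1/5)$ is thus at most $0.06+o(1)$.

*A better scheme.* Treat five channel uses as one symbol, and apply the binning argument of Proposition 3 with independent components. The rate $\frac15\min\{\sum f,\sum g\}$ is achievable. Take $x=\sqrt Q$ in all five uses.

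- In the first use, the transmitter has power 1, and $y=0.8$ and $x\cos\varphi=1.25$. As $Q\to\infty$, we have $\sigma\to0.45$, so $f\to\frac12\log\frac{1.5625}{1.2025}$ and $g\to\frac12\log\frac{2.2025}{1.2025}$.
- In each other use, the transmitter is silent, and $y=0.3$ and $\tan\varphi=xy/(1+y^2)$. Then $f=\frac12\log1.09$ and $g=0$.

Both average powers equal $1/5$. Since $1.5625\cdot1.09^4>2.2025$, the rate tends to
$$\frac1{10}\log\frac{2.2025}{1.2025}>0.0605.\qquad∎$$

### 6.4 Proof of Theorem 3

Let $(R_1,R_2)$ be achievable. If $R_1\le C(P_1/(1+a^2P_2))$, take $b=P_2$ and use $R_2\le C(P_2)$. It therefore suffices to treat
$$R_1=C\Big(\frac{P_1}{1+a^2b}\Big)>C(6),\qquad 0\le b<P_2.$$

Put $K=1/a^2$ and $P=P_1/a^2$. Let $W_t=X_2^n+B_t$, where $(B_t)$ is an independent Brownian motion, and let $Y=X_1^n/a+W_K$. For $P\le u\le P+K-1$, define
$$H(u)=\frac1n\big[h(Y)-h(W_{K+P-u})\big],\qquad J_u=\frac1nJ(W_{K+P-u}).$$
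Fano's inequality gives $H(P)\ge R_1-o(1)$, and de Bruijn's identity gives $H'(u)=J_u/2$. Thus $H>C(6)$ on the whole interval when $n$ is large.

The difference $Y-W_{K+P-u}$ is independent of $W_{K+P-u}$ and has total variance at most $nu$. Proposition 1 yields $H(u)\le C(\max\{uJ_u,6\})$, and hence $uJ_u\ge e^{2H(u)}-1$. It follows that
$$\frac{d}{du}\log\big(1-e^{-2H(u)}\big)\ge\frac1u.$$
Integrating, and using $1-e^{-2R_1}=P/(P+K+b)$, we obtain
$$e^{-2H(P+K-1)}\le\frac{1+b}{P+K+b}+o(1).$$
Finally, $nR_2\le h(W_1)-\frac n2\log2\pi e+o(n)$ and $h(Y)\le\frac n2\log2\pi e(P+P_2+K)$. Together with the previous display, these give
$$R_2\le\frac12\log\frac{(P+P_2+K)(1+b)}{P+K+b}=C(b)+C\Big(\frac{a^2(P_2-b)}{1+P_1+a^2b}\Big).\qquad∎$$

## 7 Conclusions and Future Work

Above SNR 7, state subtraction combined with dirty paper coding achieves the whole capacity region of the Gaussian MAC with a helper, for all helper and state powers. Theorem 2 shows that this statement does not extend to all SNRs, even with time sharing.

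We have not determined the region when an active transmitter has power below 7. A natural candidate is the Gaussian scheme with joint coding across different power levels, as in Section 6.3. Lowering the constant in Proposition 1 from 6 to its possible limit, about 3.92, would reduce the threshold in Theorem 1 to about 4.92. Below that, a converse would need more information about the effective noise than its Fisher information alone.
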